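# A short proof of the sharp average Fourier decay for $C^{1,s}$ domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich, Merlo and Mourgoglou recently found the sharp decay rate of the spherical $L^2$ averages of $\widehat{1_\Omega}$ for domains with $C^{1,s}$ boundary. We give a short, elementary proof of their theorem. Replacing the sphere by a superposition of complex Gaussians makes the phase bilinear, and the resulting operator is bounded by an energy estimate. A supplement removes the Dini hypothesis from their determination of the optimal exponent for Sobolev boundaries.

## 1. Introduction

Let $d\ge2$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For a bounded domain $\Omega\subset\mathbb R^d$ put
$$E_\Omega(R)=\int_{\mathbb S^{d-1}}|\widehat{1_\Omega}(R\omega)|^2\,d\omega .$$
Brandolini, Hofmann and Iosevich [BHI] proved that $E_\Omega(R)\lesssim R^{-d-1}$, the rate for a ball, if $\Omega$ is convex or has $C^{1,1/2}$ boundary. The sharp result in Hölder classes is due to Iosevich, Merlo and Mourgoglou [IMM, Theorem 1.1].

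**Theorem 1.** *Let $d\ge 2$ and $0<s<1$.*

*(a) Every bounded domain $\Omega\subset\mathbb R^d$ with $C^{1,s}$ boundary satisfies*
$$E_\Omega(R)\le C_\Omega\big(R^{-d-1}+R^{-d-\frac12-2s}\big),\qquad R\ge2 .$$

*(b) If $s<\frac14$, every bounded $C^\infty$ domain can be changed, inside an arbitrarily small neighbourhood of any prescribed boundary point, into a bounded $C^{1,s}$ domain $\Omega_*$ such that*
$$E_{\Omega_*}(R_k)\ge R_k^{-d-\frac12-2s}(\log R_k)^{-2}$$
*for some sequence $R_k\to\infty$.*

*In particular, $E_\Omega(R)\lesssim R^{-d-1}$ holds for all bounded $C^{1,s}$ domains if and only if $s\ge\frac14$.*

Part (b) implies the form stated in [IMM], namely $\limsup \log E_{\Omega_*}(R)/\log R\ge-d-\frac12-2s$.

**What is new.** The difficulty in Theorem 1 is a restriction estimate for rough graphs, Lemma 2 below. For smooth hypersurfaces it is classical [GrS, T, BGT], and Galkowski and Smith [GaS] proved it for $C^{1,1}$ hypersurfaces. To my knowledge, the only earlier proof for $C^{1,s}$ graphs in dimension $d\ge3$ is that of [IMM, Section 5]. It applies stationary phase on the sphere, slices the graph, and arrives at an operator in $d-2$ variables whose phase is a distance function. That operator is bounded using a normal form, iterated finite differences, and several layers of series in separated variables.

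We never meet that operator. With Gaussians in place of the sphere, the phase is the *squared* distance $|X-Y|^2$, which is equivalent to $-2X\cdot Y$. All that is needed is then a Plancherel inequality between two graphs, Lemma 1. The same lemma handles the directions near the normal. The proof is the same in all dimensions and uses no oscillatory integral theory beyond Plancherel's theorem and the Fourier transform of a Gaussian. In (b), part (a) replaces the selection of phases made in [IMM].

**The complete proof of Theorem 1 is in Sections 2 and 3.** Section 4 is not needed for it. There we recover and improve the results of [IMM] on Sobolev boundaries.

**Sources of ideas.** The reduction to graphs and the mollification at scale $1/R$ follow [BHI, IMM]. The oscillating bumps in (b) come from [IMM], where a supremum over translates is also absorbed, in a different setting. Lemma 1 combines the classical energy estimate on a spacelike surface with the band-limited decomposition familiar from Peller's work on operator Lipschitz functions (see [AP]). Lemma 2 deduces a restriction bound from a fixed-time bound for the Schrödinger group, as [GaS] does with the wave group.

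**Notation.** Put $n=d-1$ and write $\xi=(\eta,\tau)\in\mathbb R^n\times\mathbb R$. Balls in $\mathbb R^n$ are closed, and $B_r=B(0,r)$. Let $S_R=\{|\xi|=R\}$. For $Z\subset S_R$, let $\|\cdot\|_Z$ be the $L^2$ norm with respect to surface measure on $Z$, so that
$$E_\Omega(R)=R^{1-d}\,\|\widehat{1_\Omega}\|_{S_R}^2 .$$
We use the submultiplicative norm $\|g\|_{C^s}=\|g\|_\infty+\sup_{y\ne z}|g(y)-g(z)|/|y-z|^s$, and put $\|A\|_{C^{1,s}}=\|A\|_\infty+\sum_k\|\partial_kA\|_{C^s}$.

## 2. Three lemmas on a graph

Let $A:\mathbb R^n\to\mathbb R$ be supported in $B_1$ with $\|A\|_{C^{1,s}}\le\varepsilon$. The constant $\varepsilon=\varepsilon(n,s)\le\frac14$ is fixed in the next proof. For $b\in L^2(\mathbb R^n)$ supported in $B_2$, put
$$X(y)=(y,A(y)),\qquad Tb(\xi)=\int e^{-i\xi\cdot X(y)}\,b(y)\,dy .$$

**Lemma 1.** *If $P:\mathbb R^n\to\mathbb R$ is bounded and $1$-Lipschitz, then*
$$\int_{\mathbb R^n}|Tb(\eta,P(\eta))|^2\,d\eta\le2(2\pi)^n\|b\|_2^2 .$$

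*Proof.* Take a real, even Schwartz function $\varphi$ with $\int\varphi=1$ and $\operatorname{supp}\hat\varphi\subset B_1$, and let $\varphi_j=2^{jn}\varphi(2^j\cdot)$. By Taylor's formula, $\|A-A*\varphi_j\|_\infty\lesssim\varepsilon2^{-j(1+s)}$. Put $A_0=A*\varphi_0$ and $A_j=A*(\varphi_j-\varphi_{j-1})$ for $j\ge1$. For small $\varepsilon$,
$$A=\sum_{j\ge0}A_j,\qquad \operatorname{supp}\hat A_j\subset B_{2^j},\qquad \sum_{j\ge0}2^j\|A_j\|_\infty\le\tfrac14 .$$
Let $K_j$ be convolution with $(2\pi)^{-n}\hat A_j$. It is self-adjoint on $L^2(\mathbb R^n)$ and has norm $\|A_j\|_\infty$. The function $u_\tau=Tb(\cdot,\tau)$ is the Fourier transform of $e^{-i\tau A}b$, so
$$\|u_\tau\|_2^2=m:=(2\pi)^n\|b\|_2^2,\qquad \partial_\tau u_\tau=-i\sum_jK_ju_\tau .$$

Define
$$I(\sigma)=\int|Tb(\eta,P(\eta)+\sigma)|^2\,d\eta,\qquad N=\sup_{\sigma\in\mathbb R}I(\sigma).$$
Fix $\sigma$ and let $U_\tau=\{\eta:P(\eta)+\sigma>\tau\}$. Integrate $\partial_\tau|u_\tau(\eta)|^2$ from $\tau=\sigma+\inf P$ to $\tau=\sigma+P(\eta)$, and then integrate in $\eta$. This gives
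$$I(\sigma)=m+\int_{\sigma+\inf P}^{\sigma+\sup P}\sum_j2\operatorname{Im}\langle K_ju_\tau,1_{U_\tau}u_\tau\rangle\,d\tau .\tag{1}$$
The integrand is at most $m$ in absolute value and $P$ is bounded, so $N<\infty$.

Since $K_j$ is self-adjoint,
$$\operatorname{Im}\langle K_ju_\tau,1_{U_\tau}u_\tau\rangle=\operatorname{Im}\langle K_j(1_{U_\tau^c}u_\tau),1_{U_\tau}u_\tau\rangle .$$
The right side involves only pairs $\eta\in U_\tau$, $\eta'\notin U_\tau$ with $|\eta-\eta'|\le2^j$. As $P$ is $1$-Lipschitz, both points lie in $W=\{|P+\sigma-\tau|\le2^j\}$. Hence the $j$-th term in (1) is at most
$$2\|A_j\|_\infty\|u_\tau\|_{L^2(W\setminus U_\tau)}\|u_\tau\|_{L^2(W\cap U_\tau)}\le\|A_j\|_\infty\int_{|P(\eta)+\sigma-\tau|\le2^j}|u_\tau(\eta)|^2\,d\eta .$$
Integrating over all $\tau\in\mathbb R$ and using Fubini's theorem, we get
$$I(\sigma)\le m+\sum_j\|A_j\|_\infty\int_{\sigma-2^j}^{\sigma+2^j}I(\sigma')\,d\sigma'\le m+\tfrac12N .$$
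Thus $I(0)\le N\le2m$. ∎

**Lemma 2.** *For $R\ge1$ we have $\|Tb\|_{S_R}\lesssim R^{1/4}\|b\|_2$.*

*Proof.* We first claim that for $\zeta=\alpha-i\lambda\neq0$ with $\alpha\ge0$ and $\lambda\in\mathbb R$,
$$\Big|\iint e^{-\zeta|X(y)-X(z)|^2}\,b(y)\overline{b(z)}\,dy\,dz\Big|\lesssim|\zeta|^{-n/2}\|b\|_2^2 .\tag{2}$$
Suppose $\alpha=0$. Expanding the square bounds the left side by
$$\int|b(z)|\,|T\tilde b(2\lambda X(z))|\,dz,\qquad \tilde b=e^{i\lambda|X|^2}b .$$
Here $2\lambda X(z)=(\eta,P(\eta))$ with $\eta=2\lambda z$ and $P(\eta)=2\lambda A(\eta/(2\lambda))$. This $P$ is bounded and $1$-Lipschitz. So Cauchy–Schwarz and Lemma 1 give the bound $C|\lambda|^{-n/2}\|b\|_2^2$.

The same bound holds for $\alpha>0$. Indeed, $e^{-\alpha|x|^2}$ is an average of characters $e^{i\theta\cdot x}$ against a probability measure, and each character only replaces $b$ by $e^{i\theta\cdot X}b$. Taking absolute values and using $|X(y)-X(z)|\ge|y-z|$ also gives the bound $C\alpha^{-n/2}\|b\|_2^2$. The smaller of the two bounds yields (2).

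For $\operatorname{Re}w>0$ we have $\int_{\mathbb R^d}e^{-w|\xi|^2-i\xi\cdot x}d\xi=(\pi/w)^{d/2}e^{-|x|^2/(4w)}$. So (2) with $\zeta=1/(4w)$ gives
$$\Big|\int_{\mathbb R^d}e^{-w|\xi|^2}|Tb(\xi)|^2\,d\xi\Big|\lesssim|w|^{-d/2}|w|^{n/2}\|b\|_2^2=|w|^{-1/2}\|b\|_2^2 .$$
Take $w=R^{-2}+it/R$, multiply the integral by $e^{itR-t^2/4}$, and integrate over $t\in\mathbb R$. The result is
$$\int_{\mathbb R^d}e^{-|\xi|^2/R^2}\,e^{-(|\xi|^2-R^2)^2/R^2}\,|Tb(\xi)|^2\,d\xi\lesssim\|b\|_2^2\int_{\mathbb R} e^{-t^2/4}\Big(\frac R{|t|}\Big)^{1/2}dt\lesssim R^{1/2}\|b\|_2^2 .$$
The weight on the left is at least $e^{-13}$ on the shell $R\le|\xi|\le R+1$. So the integral of $|Tb|^2$ over this shell is $\lesssim R^{1/2}\|b\|_2^2$. The same holds for $|\nabla Tb|^2$, because $\nabla Tb=-iT(Xb)$ and $X$ is bounded on $B_2$. The lemma follows by integrating the elementary inequality
$$|Tb(R\omega)|^2\le2\int_R^{R+1}\big(|Tb|^2+|\nabla Tb|^2\big)(r\omega)\,dr$$
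against $R^{d-1}d\omega$. ∎

**Lemma 3.** *If $g\in C^s(\mathbb R^n)$ is supported in $B_1$ and $R\ge1$, then*
$$\|Tg\|_{S_R}\lesssim(1+R^{\frac14-s})\|g\|_{C^s}.$$

*Proof.* The two caps $S_R\cap\{|\eta|\le R/2\}$ lie on the graphs of the bounded $1$-Lipschitz functions $\pm(R^2-\min\{|\eta|,R/2\}^2)^{1/2}$. By Lemma 1 they contribute $O(\|g\|_2)$.

It remains to treat $Z=S_R\cap\{|\eta|>R/2\}$. Let $M$ be the supremum of $\|Tg\|_Z$ over all $g$ supported in $B_1$ with $\|g\|_{C^s}\le1$. It is finite because $|Tg|\le|B_1|$. Given such a $g$, let $h$ be its standard mollification at scale $1/R$. Then $h$ is supported in $B_2$, and
$$\|h\|_{C^s}\le1,\qquad \|g-h\|_2+R^{-1}\|\nabla h\|_2\lesssim R^{-s}.$$
Since $\int\nabla_y(e^{-i\xi\cdot X}h)\,dy=0$, we have $\eta\,Th=-\tau\,T(h\nabla A)-i\,T(\nabla h)$. On $Z$ this gives
$$|Tg|\le|T(g-h)|+\frac2R\sum_k|T(\partial_kh)|+2\sum_k|T(h\,\partial_kA)| .$$
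Apply Lemma 2 to the first two terms. In the last term, the functions $h\,\partial_kA$ are supported in $B_1$ and $\sum_k\|h\,\partial_kA\|_{C^s}\le\frac14$. Hence $M\le CR^{\frac14-s}+\frac12M$, and so $M\le 2CR^{\frac14-s}$. ∎

## 3. Proof of Theorem 1

### The upper bound

Let $\nu$ be the outer unit normal. By the divergence theorem,
$$\xi\,\widehat{1_\Omega}(\xi)=i\int_{\partial\Omega}e^{-i\xi\cdot x}\,\nu(x)\,dS(x).\tag{3}$$
Near any boundary point, after a rigid motion, $\Omega$ is given by $x_d<a(y)$, where $a\in C^{1,s}$, $a(0)=0$ and $\nabla a(0)=0$. Fix a smooth $\chi$ supported in $B_1$ with $\chi=1$ on $B_{1/2}$, and put
$$A(y)=\chi(y)\,r^{-1}a(ry).$$
Then $\|A\|_{C^{1,s}}=O(r^s)$, which is at most $\varepsilon$ for small $r$. The map $y\mapsto rX(y)$, $|y|<\frac12$, parametrizes a neighbourhood of the point in $\partial\Omega$. There $\nu\,dS=r^n(-\nabla A,1)\,dy$.

Cover $\partial\Omega$ by finitely many such neighbourhoods and insert a subordinate $C^1$ partition of unity in (3). Up to rotations and a unimodular factor, each piece equals $r^nTg(r\xi)$, where $g=\psi\,(-\nabla A,1)$ and $\psi\in C^1$ is supported in $B_{1/2}$. Lemma 3, applied to the components of $g$, gives
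$$\|\widehat{1_\Omega}\|_{S_R}\le C_\Omega\big(R^{-1}+R^{-\frac34-s}\big)\tag{4}$$
for large $R$. For $R$ in a bounded range, (4) is trivial. This is (a). ∎

### The lower bound

After a rigid motion, the given neighbourhood contains a cylinder $\{|y|<\rho,\ |x_d|<\rho\}$ in which the domain is $\{x_d<a(y)\}$, with $a$ smooth and $|a|<\rho/2$. Multiply $a$ by a smooth cutoff with values in $[0,1]$ that vanishes near $0$ and equals $1$ for $|y|\ge\rho/2$. This gives a smooth domain $\Omega_0$, whose graph function we again call $a$, with $a=0$ on a ball $D$.

Choose real smooth functions $\psi_1,\psi_2,\dots$, supported in disjoint balls inside $D$, with $\int\psi_k\ne0$ and $\sum_k\|\psi_k\|_{C^2}<\rho/2$. For radii $R_k\ge3$ with $R_{k+1}\ge R_k^d$, to be chosen below, put
$$f_k(y)=R_k^{-1-s}\,\psi_k(y)\cos(R_ky_1).$$
Then $\|f_k\|_{C^{1,s}}\lesssim\|\psi_k\|_{C^2}$, whatever $R_k$ is. Replacing $a$ by $a+\sum_{j\le k}f_j$ gives a smooth domain $\Omega_k$. Replacing it by $a+\sum_jf_j$ gives a $C^{1,s}$ domain $\Omega_*$. We estimate three contributions on the sphere of radius $R=R_k$.

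*The $k$-th bump.* The function $F_k=\widehat{1_{\Omega_k}}-\widehat{1_{\Omega_{k-1}}}$ satisfies
$$F_k(\xi)=\int e^{-i\eta\cdot y}\int_0^{f_k(y)}e^{-i\tau t}\,dt\,dy=\hat f_k(\eta)+O(R\|f_k\|_2^2).\tag{5}$$
The error is $O(R^{-1-2s})$, and
$$\hat f_k(\eta)=\tfrac12R^{-1-s}\big(\hat\psi_k(\eta-Re_1)+\hat\psi_k(\eta+Re_1)\big).$$
Choose $c\in(0,1)$ with $|\hat\psi_k|\ge c$ on $B_c$. Consider the part of $S_R$ where
$$\xi_1>0,\qquad|(\xi_2,\dots,\xi_n)|\le c/2,\qquad|\tau|\le\tfrac12\sqrt{cR},$$
the middle condition being absent if $n=1$. Its area is $\gtrsim R^{1/2}$. On it, $0\le R-\xi_1\le(R^2-\xi_1^2)/R\le c/2$. Hence $|\eta-Re_1|\le c$ there, while $\hat\psi_k(\eta+Re_1)\to0$ uniformly as $R\to\infty$. So for large $R$,
$$\|F_k\|_{S_R}\ge c_kR^{-\frac34-s},$$
with $c_k>0$ depending only on $\psi_k$.

*The earlier bumps.* The domain $\Omega_{k-1}$ is smooth and does not depend on $R_k$. By (4) with Hölder exponent $\frac12$, we have $\|\widehat{1_{\Omega_{k-1}}}\|_{S_R}\le C_kR^{-1}$.

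*The later bumps.* Pointwise, $|\widehat{1_{\Omega_*}}-\widehat{1_{\Omega_k}}|\le\sum_{j>k}\|f_j\|_1\lesssim R_{k+1}^{-1}\le R^{-d}$. So this difference has norm at most $CR^{-1}$ on $S_R$.

Since $s<\frac14$, we can choose the radii successively so large that
$$\|\widehat{1_{\Omega_*}}\|_{S_{R_k}}\ge c_kR_k^{-\frac34-s}-(C_k+C)R_k^{-1}\ge R_k^{-\frac34-s}/\log R_k .$$
This is (b), and the proof of Theorem 1 is complete. ∎

## 4. Supplement: Sobolev boundaries

Let $0<s<1$ and $1\le p<\infty$. As in [IMM], write $\partial\Omega\in C^1\cap W^{1+s,p}$ if $\partial\Omega$ is $C^1$ and its local graph functions have gradients in $W^{s,p}$. Put $\gamma=s\min\{3p/2,2\}$ if $d=2$, and $\gamma=s\min\{p,2\}$ if $d\ge3$.

**Theorem 2.** *(a) Let $\Omega$ be a bounded domain with $\partial\Omega\in C^1\cap W^{1+s,p}$. If the normal is Dini continuous, or $d=2$, or $p>2$, then*
$$E_\Omega(R)\lesssim R^{-d-1}+R^{-d-\frac12-\gamma},\qquad R\ge2 .$$
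*In all cases this holds with $\gamma$ replaced by any smaller number.*

*(b) If $\gamma<\frac12$, every bounded smooth domain can be changed near any boundary point into a domain $\Omega_*$ of this class, with Dini continuous normal, such that $E_{\Omega_*}(R_k)\ge R_k^{-d-\frac12-\gamma}(\log R_k)^{-4}$ for some $R_k\to\infty$.*

Together with the example of the ball, this shows that the supremum of the admissible decay exponents is $d+\min\{1,\frac12+\gamma\}$ for all $d,s,p$, with no Dini hypothesis. In [IMM] this is proved under the Dini hypothesis or when $sp\ge d-2$. Theorem 2 also removes the logarithm left open in [IMM, Corollary 2.1] at $sp=d-2$, since there either $p>2$ or $\gamma>\frac12$.

The localization in Section 3 now gives $A\in C^1$, supported in $B_1$, with $\sum_k\|\partial_kA\|_\infty\le\frac18$ and $\nabla A\in W^{s,p}$. If the normal is Dini continuous, so is $\nabla A$. Write $\Delta_q(g,r)=\sup_{|z|\le r}\|g(\cdot+z)-g\|_q$. We use the standard inequality $\Delta_p(g,r)\lesssim r^s\|g\|_{W^{s,p}}$. Since $\nabla A$ is bounded and compactly supported, it gives
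$$\Delta_q(\nabla A,r)\lesssim r^{s\min\{1,p/q\}},\qquad 1\le q<\infty,\quad 0<r\le1 .\tag{6}$$

We need a variant of Lemma 1. Let $\ell_y$ be the first-order Taylor polynomial of $A$ at $y$, and put
$$\beta_j(y)=2^j\sup_{B(y,2^{-j})}|A-\ell_y| .$$

**Lemma 4.** *Suppose $\beta_j\le\theta_j$ on a measurable set $G\subset B_2$ for all $j\ge0$, and $\Theta=\sum_j\theta_j<\infty$. If $b$ vanishes off $G$ and $P$ is bounded and $1$-Lipschitz, then*
$$\|Tb(\cdot,P(\cdot))\|_2\le Ce^{C\Theta}\|b\|_2,\qquad C=C(n).$$

*Proof.* Call $v(z,t)=\int e^{i(z\cdot\eta+tP(\eta))}g(\eta)\,d\eta$ a *wave* if $g\in L^1\cap L^2$. By duality it suffices to prove $\|v\circ X\|_{L^2(G)}\le Ce^{C\Theta}\|g\|_2$.

Fix $y$. The bi-Lipschitz substitution $\eta'=\eta+P(\eta)\nabla A(y)$ has Jacobian $1+\nabla A(y)\cdot\nabla P\in[\frac12,\frac32]$. It turns $P$ into a $2$-Lipschitz function of $\eta'$. Let $H$ be the Fourier multiplier with this function as its symbol, and let $f(z)=v(z,\ell_y(z))$. Then
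$$v(z,\ell_y(z)+t)=e^{itH}f(z),\qquad \|v\|_y^2:=\|f\|_2^2=(2\pi)^n\int\frac{|g|^2\,d\eta}{1+\nabla A(y)\cdot\nabla P}.$$
Every $f$ with $\hat f\in L^1\cap L^2$ comes from a wave in this way. The formula also shows that
$$\|v\|_{y'}\le\big(1+|\nabla A(y')-\nabla A(y)|\big)\|v\|_y .\tag{7}$$

Let $N_j$ be the least constant such that $\|v\circ X\|_{L^2(G\cap B(y,2^{-j}))}\le N_j\|v\|_y$ for all waves $v$ and all $y\in G$. Fix $y\in G$ and $r=2^{-j}$. On $B(y,r)$ we have $A=\ell_y+t(z)$ with $|t(z)|\le\theta_jr$. Expanding $e^{itH}$ in its power series gives $N_j\le\exp(\theta_jr\|P\|_\infty)$, so $\limsup_jN_j\le1$.

By translating and dilating a fixed finite family, choose real $\chi_k\in C_c^\infty$ whose supports have diameter at most $r/2$, with $\sum\chi_k^2\le1$ and equality on $B(y,r)$. Young's inequality on the Fourier side gives
$$\|[\chi_k,H]\|_{2\to2}\lesssim\int|\eta||\hat\chi_k(\eta)|\,d\eta\lesssim1/r .$$

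Suppose $G_k=G\cap B(y,r)\cap\operatorname{supp}\chi_k$ contains a point $y'$. Then $G_k\subset B(y',r/2)$. Also $|\ell_y-\ell_{y'}|\le2\theta_jr$ on the ball of radius $r/2$ about $(y+y')/2$, so $|\nabla A(y)-\nabla A(y')|\le4\theta_j$. By (7), every wave $w$ satisfies
$$\|w\circ X\|_{L^2(G_k)}\le(1+4\theta_j)N_{j+1}\|w\|_y .$$
Apply this to the waves on the right of Duhamel's formula
$$\chi_ke^{itH}f=e^{itH}(\chi_kf)+i\int_0^te^{itH}\big(e^{-it'H}[\chi_k,H]e^{it'H}f\big)\,dt' .$$
Only $|t'|\le\theta_jr$ occurs, so Minkowski's inequality gives
$$\|\chi_k\cdot(v\circ X)\|_{L^2(G\cap B(y,r))}\le(1+4\theta_j)N_{j+1}\big(\|\chi_kf\|_2+C\theta_j\|f\|_2\big).$$
Taking the $\ell^2$ norm in $k$ yields $N_j\le e^{C\theta_j}N_{j+1}$. Hence $N_0\le e^{C\Theta}$. Finally, cover $G$ by boundedly many unit balls centred in $G$. ∎

*Proof of Theorem 2(a).* Let $b$ be supported in $B_2$, and let $P$ be bounded and $1$-Lipschitz. We claim that, uniformly in $P$,
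$$\|Tb(\cdot,P(\cdot))\|_2\lesssim\|b\|_q\tag{8}$$
for every $q>2$, and also for $q=2$ if $\nabla A$ is Dini continuous. The Dini case is Lemma 4 with $G=B_2$ and $\theta_j=\|\beta_j\|_\infty$.

In general, fix $m>\max\{n,p\}$. Morrey's inequality for $A-\ell_y$, together with (6), gives
$$\int\beta_j^m\,dy\lesssim2^{jn}\iint_{|z-y|\le2^{-j}}|\nabla A(z)-\nabla A(y)|^m\,dz\,dy\lesssim2^{-jsp}.$$
By Chebyshev's inequality, the increasing sets
$$G^J=\{y\in B_2:\beta_j(y)\le2^{-jsp/(2m)}\text{ for all }j\ge J\}$$
satisfy $|B_2\setminus G^J|\lesssim2^{-Jsp/2}$. Since $A\in C^1$, we have $\|\beta_j\|_\infty\to0$, so Lemma 4 applies to $G^J$ with $\Theta=o(J)$. Split $b$ over $G^0$ and the sets $G^J\setminus G^{J-1}$. By Hölder's inequality, the left side of (8) is at most
$$C\sum_{J\ge0}e^{o(J)}\,2^{-\frac{Jsp}{2}(\frac12-\frac1q)}\|b\|_q\lesssim\|b\|_q .$$
This proves the claim.

With (8) in place of Lemma 1, the proof of Lemma 2 gives
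$$\|Tb\|_{S_R}\lesssim R^{1/4}\|b\|_q\tag{9}$$
for the same $q$. If $d=2$, then (9) also holds for $q=\frac43$, as observed in [IMM]. Indeed, the Bessel bound $|J_0(t)|\lesssim t^{-1/2}$ and the Hardy–Littlewood–Sobolev inequality give
$$\|Tb\|_{S_R}^2\lesssim R^{1/2}\iint\frac{|b(y)||b(z)|}{|y-z|^{1/2}}\,dy\,dz\lesssim R^{1/2}\|b\|_{4/3}^2 .$$

Now repeat the proof of Lemma 3 with the $C^s$ norm replaced by
$$\|g\|_*=\|g\|_\infty+\delta^{-1}\Delta_q(g,1/R),\qquad\delta=C_0R^{-s\min\{1,p/q\}} .$$
By (6), we can fix $C_0$ independent of $R$ so that $\sum_k\|\partial_kA\|_*\le\frac14$. This norm is submultiplicative and is not increased by mollification, and
$$\|g-h\|_q+R^{-1}\|\nabla h\|_q\lesssim\delta\|g\|_* .$$
Using (8) with exponent $3$ on the caps and (9) on $Z$, we obtain $\|Tg\|_{S_R}\lesssim(1+R^{1/4}\delta)\|g\|_*$. Since $\|\psi\,(-\nabla A,1)\|_*\lesssim1$, formula (3) gives
$$E_\Omega(R)\lesssim R^{-d-1}+R^{-d-\frac12-2s\min\{1,p/q\}} .$$
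If $d=2$, take $q=\frac43$. If $d\ge3$, take $q=2$ in the Dini case, $q=p$ if $p>2$, and $q$ slightly larger than $2$ otherwise. ∎

*Proof of Theorem 2(b).* We use the standard inequality $\|g\|_{W^{s,p}}\lesssim R^s\|g\|_p+R^{s-1}\|\nabla g\|_p$ for $R\ge1$. For the bumps of Section 3 it gives $\|\nabla f_k\|_{W^{s,p}}\lesssim\|\psi_k\|_{C^2}$. So the domain constructed there works when $\gamma=2s$.

Otherwise $\gamma=sp$ with $d\ge3$, or $\gamma=\frac32sp$ with $d=2$. As in [IMM], we then use thinner bumps. Write $R=R_k$ and $L=R^{sp}\le R^{1/2}$. Let $\tilde\psi_k$ be $\psi_k$ compressed by the factor $L$ in the variable $y_n$, about the centre of its ball, and put
$$f_k=(R\log R)^{-1}\,\tilde\psi_k\cos(Ry_1).$$
The support of $f_k$ has measure $O(1/L)$, and $|\nabla f_k|+R^{-1}|\nabla^2f_k|\lesssim\|\psi_k\|_{C^2}/\log R$. Hence the supremum norm, the $W^{s,p}$ norm and the Dini integral of $\nabla f_k$ are all $O(\|\psi_k\|_{C^2})$. So $\Omega_*$ has the required regularity.

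As in Section 3, for large $R$ we have $|\hat f_k(\eta)|\gtrsim(LR\log R)^{-1}$ on a box centred at $Re_1$ whose last side is comparable to $L$ and whose other sides are comparable to $1$. The error in (5) is smaller by a factor $O(1/\log R)$. The part of $S_R$ over this box has area $\gtrsim LR^{1/2}$ if $d\ge3$, and length $\gtrsim(LR)^{1/2}$ if $d=2$. In both cases
$$\|F_k\|_{S_R}\ge c_kR^{-\frac34-\frac\gamma2}/\log R .$$
Since $\gamma<\frac12$, the earlier and later bumps are negligible exactly as before. ∎
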